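\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\be}{{\bf e}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bpsi}{{\boldsymbol\psi}}
\newcommand{\bphi}{{\boldsymbol\phi}}
\newcommand{\bvp}{{\boldsymbol\varphi}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\sK}{\mathsf K}
\newcommand{\sU}{\mathsf U}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dv}{div}
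\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp stress concentration in Navier--Stokes flow]{Sharp stress concentration between two rigid particles of general shape in Navier--Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the blow-up rates of the stress and of all its derivatives between two rigid particles, separated by a gap $\ep$, in a stationary Navier--Stokes flow in dimensions two and three. The boundary data may be large, and the particles need only be relatively strictly convex at the contact point. In dimension three the Cauchy stress is of order $\ep^{-3/2}|\log\ep|^{-1}$. Its leading term is explicit and is determined by a torque in the touching configuration. Inertia does not affect the rates of the first five derivatives of the velocity, but it raises all later ones. For every geometry and an open dense set of boundary data, every solution attains all of these rates.
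\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the Problem}
This paper concerns the stress in a steady viscous flow that carries two rigid particles separated by a thin gap. Let $D\subset\R^d$, $d=2,3$, be a bounded domain with connected $C^3$ boundary. It contains two particles $D_1,D_2$, and the fluid fills $\Omega=D\setminus\overline{D_1\cup D_2}$. We consider
\begin{equation}\label{NS}
\begin{cases}
\mu\Delta\bu=\nabla p+\varrho\,\bu\cdot\nabla\bu,\quad \dv\bu=0&\text{in }\Omega,\\
\be(\bu)=0\ \text{ in }D_i,\qquad \bu|_+=\bu|_-&\text{on }\partial D_i,\\
\int_{\partial D_i}\bpsi\cdot\sigma[\bu,p]\nu=0&\text{for all rigid motions }\bpsi,\\
\bu=\bvp&\text{on }\partial D,
\end{cases}
\end{equation}
for $i=1,2$. Here $\mu>0$, $\be(\bu)$ is the symmetric part of $\nabla\bu$, $\sigma[\bu,p]=2\mu\be(\bu)-p\mathbb I$ is the Cauchy stress, and $\nu$ is the outer normal of $D_i$. The density $\varrho\ge0$ is a parameter: $\varrho=1$ is the problem of Li and Zhang \cite{LZ}, and $\varrho=0$ is Stokes flow. Fix $0<\alpha<1$. The datum $\bvp$ lies in the space $X$ of fields in $C^{2,\alpha}(\partial D;\R^d)$ with zero flux, and $\|\bvp\|$ denotes its norm.

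Let $\mathcal H_\ep$ consist of the divergence-free fields in $H^1(D;\R^d)$ that are rigid on each $D_i$, and let $\mathcal V_\ep=\mathcal H_\ep\cap H^1_0(D)$. A \emph{solution} is a field $\bu\in\mathcal H_\ep$ with trace $\bvp$ such that
\begin{equation}\label{weak}
\int_\Omega 2\mu\,\be(\bu):\be(\bphi)+\varrho\,(\bu\cdot\nabla\bu)\cdot\bphi=0\qquad\text{for all }\bphi\in\mathcal V_\ep .
\end{equation}
We do not assume that solutions are unique.

\subsection{Background}
For Stokes flow past two equal disks, Ammari, Kang, Kim and Yu \cite{AKKY} found the stress rate $\ep^{-1/2}$ for linear background flows. Li and Xu \cite{LX1,LX2} treated convex particles that have the same isotropic curvature at the contact point. In three dimensions they obtained the gradient rate $(\ep|\log\ep|)^{-1}$ and the upper bound $\ep^{-3/2}|\log\ep|^{-1}$ for the pressure. Zhao \cite{Zhao} studied the concentration factors and the asymptotics of the stress for a symmetric quadratic gap.

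Higher derivatives of Stokes flow were estimated by Dong, Li, Teng and Zhang. In two dimensions \cite{DLTZ1} their upper bounds cover all orders and general shapes. In three dimensions \cite{DLTZ2} they cover rotationally symmetric gaps up to the seventh derivative of $\bu$, and all orders under further symmetry of the domain and the data. Both papers leave open whether the bounds for general data are optimal.

For the Navier--Stokes system, the only earlier work we know is \cite{LZ}. It bounds $\nabla\bu$, $\nabla^2\bu$, $p$ and $\nabla p$ for particles with equal isotropic curvatures. Its proofs are written for a symmetric quadratic gap and for a special value of one of the unknown particle velocities.

We remove these restrictions, treat derivatives of every order, and prove matching lower bounds. Instead of constructing auxiliary functions order by order, we use a regularity estimate that is uniform in the thickness of the gap, followed by a weighted estimate for the Reynolds equation.

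Several ingredients come from earlier work. The explicit lubrication pressures are classical; see Cox \cite{Cox}. Divergence-free fields built from the Reynolds equation were used by Hillairet and Kela\"i \cite{HK}. Concentration factors are expressed through the touching problem in \cite{KLY,LX2,Zhao}. Transversality with respect to boundary data is due to Saut and Temam \cite{ST}.

\subsection{Assumptions on the Domain}
Fix an integer $m\ge1$ and write $x=(x',x_d)$. Let $D_1^0,D_2^0$ be domains of class $C^{m+2}$ whose closures lie in $D$ and meet only at the origin. Assume that $\Omega^0=D\setminus\overline{D_1^0\cup D_2^0}$ is connected. Put $D_1=D_1^0+\frac\ep2\be_d$ and $D_2=D_2^0-\frac\ep2\be_d$, where $\be_1,\dots,\be_d$ is the standard basis. For $|x'|,|x_d|\le 2R$ the particles are given by $x_d>b_+(x')$ and $x_d<b_-(x')$, where
\[
b_+=\tfrac\ep2+h_1,\qquad b_-=-\tfrac\ep2-h_2,\qquad h_i(0')=0,\quad\nabla h_i(0')=0 .
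\]
Set $Q_i=\nabla^2h_i(0')$. Our only convexity assumption is that
\[
Q:=Q_1+Q_2\quad\text{is positive definite.}
\]
Define
\[
\delta(x')=\ep+h_1+h_2,\qquad \delta_0(x')=\ep+\tfrac12x'\cdot Qx',\qquad \Omega_s=\{|x'|<s,\ b_-<x_d<b_+\}.
\]
We take $R$ so small that, for $|x'|\le2R$, we have $\delta\asymp\ep+|x'|^2$, $\Delta\delta\ge\frac12\tr Q$ and $|h_i|\le|x'|/2$. The pressure is normalized to have mean zero on $\Omega\setminus\Omega_R$. Finally,
\[
\gamma=\begin{cases}\sqrt\ep,&d=2,\\ |\log\ep|^{-1},&d=3,\end{cases}
\qquad
c_d=\begin{cases}\pi\sqrt{2/Q},&d=2,\\ 2\pi/\sqrt{\det Q},&d=3,\end{cases}
\qquad
k_j=\max\Big\{0,\Big\lfloor\frac{j-2}4\Big\rfloor\Big\}.
\]
A constant is \emph{universal} if it depends only on the geometry, $m$, $\mu$, $\alpha$ and an upper bound for $\varrho\|\bvp\|$.

\subsection{Upper Bounds in 3D}

\begin{theorem}\label{thm3D}
Let $d=3$ and
\[
\Lambda(x')=1+\frac1{|\log\ep|\sqrt{\delta(x')}} .
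\]
For every $\bvp\in X$ and all sufficiently small $\ep$, problem \eqref{NS} has a solution. Every solution satisfies the following estimates in $\Omega_R$, with a universal constant $C$.

(i) For the gradient, the pressure and the Cauchy stress,
\[
|\nabla\bu|\le C\|\bvp\|\frac{\Lambda}{\sqrt\delta},\qquad |p|+|\sigma[\bu,p]|\le C\|\bvp\|\frac{\Lambda}{\delta}.
\]

(ii) For the higher derivatives,
\begin{align*}
|\nabla^j\bu|&\le C\|\bvp\|\,\Lambda\,(1+\varrho\|\bvp\|\Lambda)^{k_j}\,\delta^{-(j+1)/2},&&2\le j\le m+1,\\
|\nabla^jp|&\le C\|\bvp\|\,\Lambda\,(1+\varrho\|\bvp\|\Lambda)^{k_j}\,\delta^{-(j+2)/2},&&1\le j\le m.
\end{align*}
Moreover, $\|\bu\|_{C^2(\Omega\setminus\Omega_R)}+\|p\|_{C^1(\Omega\setminus\Omega_R)}\le C\|\bvp\|$.
\end{theorem}

\begin{remark}
(i) For $m=1$ the boundaries are $C^3$, as in \cite{LZ}. The theorem then extends the bounds of \cite[Theorem 1.1]{LZ} on $\nabla\bu$, $\nabla^2\bu$ and $\nabla p$ to all relatively strictly convex particles and all solutions.

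(ii) For $\varrho=0$ it gives the leading term $|\log\ep|^{-1}\delta^{-(j+3)/2}$ of \cite{DLTZ2} for $|\nabla^{j+1}\bu|+|\nabla^jp|$, now for every $j$ and without rotational symmetry. The lower-order term in \cite{DLTZ2} is smaller than ours, which matters only for $|x'|\gg|\log\ep|^{-1}$. Remark \ref{remspin} shows that their smaller term is not available for general shapes.

(iii) The exponent $k_j$ vanishes for $j\le5$. For $j\ge6$ it records a real effect of inertia, by Theorem \ref{thmlow}.
\end{remark}

\subsection{Asymptotics and Optimality of the Rates}
The next two theorems hold for $d=2,3$. Let $\bpsi_{\rm sp}=(x_2,-x_1,0)$ if $d=3$, and $\bpsi_{\rm sp}=0$ if $d=2$. Let $\mathcal H_0$ consist of the divergence-free fields in $H^1(D;\R^d)$ that are rigid on each $D_i^0$ and whose two rigid motions differ by a multiple of $\bpsi_{\rm sp}$. Put $\mathcal V_0=\mathcal H_0\cap H^1_0(D)$. The \emph{touching problem} is \eqref{weak} with $\ep=0$ and $\Omega=\Omega^0$.

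\begin{theorem}\label{thmasy}
Fix $\bvp\in X$ and $\varrho\ge0$. Every sequence of solutions with $\ep\to0$ has a subsequence that converges weakly in $H^1(D)$ to a solution $\bu_*$ of the touching problem, with pressure $p_*$. The components of the rolling torque,
\[
\cM_j=\int_{\partial D_1^0}(x_j\be_d-x_d\be_j)\cdot\sigma[\bu_*,p_*]\nu,\qquad 1\le j\le d-1,
\]
are absolutely convergent integrals. Along the subsequence,
\begin{equation}\label{asy}
\sigma[\bu,p](x)=\frac{\gamma}{c_d}\,\frac{Q\cM\cdot x'}{\delta_0(x')^2}\,\mathbb I+o\big(\gamma\ep^{-3/2}\big)\qquad\text{uniformly in }\Omega_R .
\end{equation}
\end{theorem}

\begin{theorem}\label{thmlow}
For each $\varrho\ge0$ there is an open dense set $X^*\subset X$ with the following property. If $\bvp\in X^*$ and $\ep$ is small, then every solution satisfies, in the norm of $L^\infty(\Omega_R)$,
\[
\|\nabla\bu\|_\infty\asymp\gamma\ep^{-1},\qquad \inf_c\|p+c\|_\infty\asymp\inf_c\|\sigma[\bu,p+c]\|_\infty\asymp\gamma\ep^{-3/2},
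\]
and, if $\varrho>0$,
\begin{align*}
\|\nabla^j\bu\|_\infty&\asymp\ep^{-(j+1)/2}\big(\gamma/\sqrt\ep\big)^{1+k_j},&&2\le j\le m+1,\\
\|\nabla^jp\|_\infty&\asymp\ep^{-(j+2)/2}\big(\gamma/\sqrt\ep\big)^{1+k_j},&&1\le j\le m .
\end{align*}
If $\varrho=0$, the last two relations hold with $k_j$ replaced by $0$. The implied constants may depend on $\bvp$ and $\varrho$, but not on $\ep$ or on the solution.
\end{theorem}

\begin{remark}
The case $\varrho=0$ shows that the blow-up rates for general data in \cite{DLTZ1,DLTZ2} are optimal.

The theorem also shows that the pressure and stress bounds stated in \cite[Theorems 1.1 and 6.1]{LZ} and their corollaries fail for generic data, even for two balls. Those bounds are $(\ep|\log\ep|)^{-1}$ for $d=3$ and $\ep^{-1/2}$ for $d=2$, and both are too small by a factor $\ep^{-1/2}$. The reason is that a unit relative rolling motion produces a pressure of size $x_1/\delta^2$, which is not $O(1/\ep)$. None of our proofs uses an estimate from \cite{LZ,LX1,LX2,DLTZ1,DLTZ2}.
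\end{remark}

The paper is organized as follows. Section \ref{s2} states three propositions and deduces Theorem \ref{thm3D} from them. Section \ref{s3} contains the energy bound and the regularity theory in a thin layer. Section \ref{s4} estimates the relative motion of the particles and the pressure. Theorems \ref{thmasy} and \ref{thmlow} are proved in Section \ref{s5}. Section \ref{s6} gives the pointwise bounds in dimension two.

\section{Strategy of the Proof and Main Ingredients}\label{s2}

From now on $d=2$ or $3$, and $n=d-1$. Dividing $(\bu,p)$ by $\|\bvp\|$ replaces $\varrho$ by $\varrho\|\bvp\|$, so for the upper bounds we assume $\|\bvp\|=1$. We write $a\lesssim b$ for $a\le Cb$ with $C$ universal. The horizontal length scale is
\[
r=r(x')=\tfrac14\sqrt{\ep+|x'|^2}.
\]
It satisfies $|\nabla r|\le\frac14$, $\delta\asymp\delta_0\asymp r^2$ and $|\delta-\delta_0|\lesssim r^3$.

\subsection{Relative Motion and the Reynolds Equation}
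Every rigid motion has the form
\[
\bpsi(x)=(V-x_d\,\omega,\ \tau+\omega\cdot x')+\zeta\bpsi_{\rm sp}(x),\qquad V,\omega\in\R^n,\quad\tau,\zeta\in\R,
\]
with $\zeta=0$ if $d=2$. The four parameters describe sliding, rolling, squeezing and spinning. Put
\[
\ell=\omega-\tfrac12(Q_1-Q_2)V,\qquad\lambda=|V|+|\ell|,\qquad\hat\bpsi(x')=\bpsi'(x',b_+(x')),
\]
where the prime denotes the horizontal part. We add a subscript $\bpsi$ to the parameters when needed. Taylor's formula gives
\begin{equation}\label{f}
f_\bpsi:=\tau+\omega\cdot x'-\hat\bpsi\cdot\nabla h_1+\tfrac12\dv(\delta\hat\bpsi)=\tau+\ell\cdot x'+g_\bpsi,
\qquad|\nabla^jg_\bpsi|\lesssim(\lambda+|\zeta|)r^{2-j},
\end{equation}
for $j=0,1,2$. Let $B=(Q+2(\tr Q)\mathbb I)^{-1}$. Direct differentiation shows that
\begin{equation}\label{P}
P_\bpsi:=-\frac{\mu}{\delta_0^2}\Big(\frac{6\tau}{\tr Q}+12B\ell\cdot x'\Big)
\quad\text{solves}\quad\dv(\delta_0^3\nabla P_\bpsi)=12\mu(\tau+\ell\cdot x').
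\end{equation}

Let $\bv\in\mathcal H_\ep$ equal the rigid motion $W_i$ on $D_i$, and put $Z=W_1-W_2$ and $\bw=\bv-W_2$. Then $\bw=0$ on $x_d=b_-$ and $\bw=Z$ on $x_d=b_+$. Integrating $\dv\bw=0$ in $x_d$ gives
\begin{equation}\label{flux}
\dv J_\bw=-f_Z,\qquad\text{where}\quad J_\bw:=\int_{b_-}^{b_+}\bw'\,dx_d-\tfrac12\delta\hat Z .
\end{equation}
We use this notation in particular for a solution $\bv=\bu$. Parameters without a subscript then refer to its relative motion $Z$. Since $W_2\cdot\nabla W_2=-\frac12\nabla|W_2|^2$, the function $\Pi=p-\frac\varrho2|W_2|^2$ satisfies
\begin{equation}\label{weq}
\mu\Delta\bw=\nabla\Pi+\varrho\,(\bu\cdot\nabla\bw+\bw\cdot\nabla W_2)\qquad\text{in }\Omega .
\end{equation}

\subsection{The Main Estimates}
The first proposition uses only the energy bound of Lemma \ref{lemE}.

\begin{prop}\label{propZ}
We have $|W_1(0)|+|W_2(0)|+|\nabla W_1|+|\nabla W_2|\lesssim1$, and
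\[
\lambda\lesssim\gamma,\qquad|\tau|\lesssim\ep^{3/4}\gamma,\qquad|\zeta|\lesssim d-2 .
\]
\end{prop}

For $|z'|\le R$ and $r=r(z')$, let $\Omega(z',s)$ be the part of $\Omega_{2R}$ over the square $|x'-z'|_\infty<sr$. Let $\langle f\rangle_{z',s}$ be the root mean square of $f$ on this set. Define
\[
K(z')=\inf_c\langle\Pi-c\rangle_{z',1},\qquad
\sK(z')=K(z')+|\tau|r^{-4}+\lambda r^{-3}+|\zeta|r^{-2}+r^m .
\]
The second proposition says that $\sK$ controls all derivatives.

\begin{prop}\label{proploc}
Let $|z'|\le R$, $r=r(z')$ and $\sK=\sK(z')$.

(a) $K(z')\lesssim r^{-1}\langle\nabla\bw\rangle_{z',1}$, and $\sK\lesssim r^{-(d+3)/2}$.

(b) In $\Omega(z',\frac14)$ we have $|\nabla\bw|\lesssim r\sK$ and
\begin{align*}
|\nabla^j\bw|&\lesssim r^{1-j}\sK\,(1+\varrho r^2\sK)^{k_j},&&2\le j\le m+1,\\
|\nabla^j\Pi|&\lesssim r^{-j}\sK\,(1+\varrho r^2\sK)^{k_j},&&1\le j\le m.
\end{align*}

(c) $\langle\nabla'\nabla\bw\rangle_{z',1/4}\lesssim\sK$, where $\nabla'$ is the horizontal gradient.
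\end{prop}

The third proposition identifies the pressure.

\begin{prop}\label{propP}
For $|z'|\le R$ and $r=r(z')$ we have $\langle\Pi-P_Z\rangle_{z',1}\lesssim r^{-(d+1)/2}$.
\end{prop}

\subsection{Completion of the Proof of Theorem \ref{thm3D}}
By Proposition \ref{propZ}, $|P_Z|\lesssim|\tau|r^{-4}+\lambda r^{-3}\lesssim\gamma r^{-3}$. Proposition \ref{propP}, together with the bound on $\nabla\Pi$ in Proposition \ref{proploc}(b), therefore gives
\begin{equation}\label{Kbound}
\sK(x')+|\Pi(x)|\lesssim\gamma r^{-3}+r^{-(d+1)/2}\qquad\text{in }\Omega_R .
\end{equation}
For $d=3$ the right-hand side is comparable to $\Lambda/\delta$. Insert this in Proposition \ref{proploc}(b), and recall that $\bu-\bw$ and $p-\Pi$ are polynomials with bounded coefficients. This proves (i) and (ii). Existence and the bounds outside $\Omega_R$ are Lemma \ref{lemE} and \eqref{outer} below. \qed

\section{Technical Results for the Navier--Stokes Equations}\label{s3}

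\subsection{The Total Energy}

\begin{lemma}\label{lemE}
For all small $\ep\ge0$, problem \eqref{weak} has a solution, and every solution satisfies $\|\bu\|_{H^1(D)}\lesssim1$.
\end{lemma}

\begin{proof}
Given $\eta>0$, Hopf's construction \cite[Section IX.4]{Galdi} provides a divergence-free extension $\Phi$ of $\bvp$, supported in a thin collar of $\partial D$. It satisfies $\|\Phi\|_{H^1}\le C(\eta)$ and
\[
\Big|\int_D(\bv\cdot\nabla\bv)\cdot\Phi\Big|\le\eta\|\nabla\bv\|_{L^2}^2\qquad\text{for all }\bv\in H^1_0(D).
\]
Write $\bu=\Phi+\bv$ with $\bv\in\mathcal V_\ep$. In each particle $\bu=\bv$ has an antisymmetric gradient, so $(\bu\cdot\nabla\bv)\cdot\bv=0$ there. Hence
\[
\int_\Omega(\bu\cdot\nabla\bv)\cdot\bv=\int_D(\bu\cdot\nabla\bv)\cdot\bv=0 .
\]
Also $2\int_\Omega|\be(\bv)|^2=\int_D|\nabla\bv|^2$. Testing \eqref{weak} with $\bv$ gives
\[
\mu\|\nabla\bv\|_{L^2}^2\le\varrho\eta\|\nabla\bv\|_{L^2}^2+C(\eta)\|\nabla\bv\|_{L^2}.
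\]
Choosing $\varrho\eta\le\mu/2$ proves the bound. The bound is uniform for all smaller densities, and the convective term is compact for $d\le3$. Existence follows from the Leray--Schauder theorem.
\end{proof}

The lemma bounds $W_1$ and $W_2$. By standard regularity theory, for every fixed $s>0$ we also have
\begin{equation}\label{outer}
\|\bu\|_{C^2(\Omega\setminus\Omega_s)}+\|p\|_{C^1(\Omega\setminus\Omega_s)}
+\|\bu\|_{C^{m+1}(\Omega_{2R}\setminus\Omega_s)}+\|p\|_{C^{m}(\Omega_{2R}\setminus\Omega_s)}\le C(s).
\end{equation}

\subsection{Rescaling}\label{s32}
The rest of this section proves Proposition \ref{proploc}, using Proposition \ref{propZ}. Since $\sK\ge r^m$, parts (b) and (c) follow from \eqref{outer} unless $r$ is small. We assume that it is small whenever this is needed.

Fix $z'$, let $c$ be the mean of $\Pi$ over $\Omega(z',1)$, and set
\[
y=r^{-1}(x-(z',0)),\qquad\bv=r\bw,\qquad q=r^2(\Pi-c),\qquad\widetilde W=rW_2,\qquad\cK=r^2\sK .
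\]
For $s\le2$ the set $\Omega(z',s)$ becomes the thin layer
\[
G_s=\{|y'|_\infty<s,\ \ rH_0(y')<y_d<r(H_0+H)(y')\},
\]
where $H_0$ and $H$ are bounded in $C^{m+2}$ and $H\gtrsim1$. Equation \eqref{weq} becomes
\begin{equation}\label{veq}
\mu\Delta\bv=\nabla q+\bN,\qquad\dv\bv=0,\qquad
\bN=\varrho\big((\bv+\widetilde W)\cdot\nabla\bv+\bv\cdot\nabla\widetilde W\big)=\dv F,
\end{equation}
with $F=\varrho(\bv\otimes\bv+\widetilde W\otimes\bv+\bv\otimes\widetilde W)$. We have $\bv=0$ on the lower face and $\bv=\bv^+(y')$ on the upper face. By the definition of $\sK$ and Proposition \ref{propZ},
\begin{equation}\label{data}
r\|(\bv^+)'\|_{C^{m+2}}+\|v_d^+\|_{C^{m+2}}\lesssim r^3\min\{\cK,r^{-1}\}.
\end{equation}

A \emph{cell} is the part of the layer over a square of side $r$. We use the scaled H\"older norms
\[
|f|_l=\sum_{i\le l}r^i\sup|\nabla^if|+r^{l+1/2}[\nabla^lf]_{C^{1/2}} .
\]
Suppose that $\mu\Delta\bv-\nabla q={\bf f}$ and $\dv\bv=0$. The local Schauder estimate for the Stokes system \cite{ADN,GM}, applied on cells dilated to unit size, gives
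\begin{equation}\label{sch}
|\bv|_l+r^2|\nabla q|_{l-2}\lesssim r\sup_{\text{cells }\mathcal C}\langle\nabla\bv\rangle_{\mathcal C}+r^2|{\bf f}|_{l-2}+|\bv|_{l,\text{faces}},\qquad2\le l\le m+1 .
\end{equation}
The left side is taken on $G_s$ and the right side on $G_{s'}$, for any fixed $s<s'$.

For the solution of \eqref{veq}, Lemma \ref{lemE} gives $\langle\nabla\bv\rangle_{\mathcal C}\lesssim r^{2-d}$. Hence $r\bv(r\,\cdot)$ is bounded in $H^1$ on each dilated cell. Since $d\le3$, the usual bootstrap bounds it in $C^{m+1,1/2}$ on smaller cells, and $\bN$ can then be treated as a linear term of lower order. Thus \eqref{sch} holds for \eqref{veq} without the term in ${\bf f}$. In particular,
\begin{equation}\label{crude}
|\bv|\lesssim1\qquad\text{in }G_1 .
\end{equation}

\subsection{Tangential Energy Estimates}
The substitution $y_d=rH_0(y')+tH(y')$ maps $G_s$ onto the slab $S_s=(-s,s)^n\times(0,r)$. In this subsection derivatives are taken in the variables $(y',t)$, and $\partial^\beta$ denotes a derivative in $y'$. Put
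\[
a=r\nabla H_0+t\nabla H,\qquad\cD=H\nabla_y=(H\nabla'-a\,\partial_t,\ \partial_t).
\]
Then $|\partial^\beta a|\lesssim r$ and $|\partial^\beta\partial_ta|\lesssim1$ for $|\beta|\le m+1$. The operator $\cD$ is formally skew-adjoint, because $\nabla H=\partial_ta$. System \eqref{veq} reads
\begin{equation}\label{flat}
\cD q=\dv(\mathbb A\nabla\bv+\mathbb F),\qquad\cD\cdot\bv=0 .
\end{equation}
Here $\mathbb A$ is uniformly positive definite and bounded in $C^{m+1}$, and $\mathbb F$ is $F$ multiplied by a matrix bounded in $C^{m+1}$.

For $\frac12\le s\le1$, let $\|f\|^2=r^{-1}\int_{S_s}|f|^2$. Let $\|f\|_*$ be the supremum of $r^{-1}\int f\phi$ over $\phi\in H_0^1(S_s)$ with $\|\nabla\phi\|\le1$. Uniformly in $r$ and $s$,
\begin{equation}\label{necas}
\inf_c\|f-c\|\lesssim r^{-1}\|\nabla f\|_*,\qquad
\|f\|\lesssim\|\nabla f\|_*+r^{-1}\|f\|_*,\qquad
\|\nabla f\|_*\lesssim\|\cD f\|_* .
\end{equation}
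For the first inequality, solve the divergence equation on a box of unit size and compress the last variable by the factor $r$. For the second, cut $S_s$ into disjoint boxes with sides comparable to $r$. On each box apply Ne\v cas' inequality $\|f\|_{L^2}\le C(\|\nabla f\|_{H^{-1}}+\|f\|_{H^{-1}})$ \cite[Theorem IV.1.1]{BF} after dilation, and add the squares. The third holds because $\nabla$ is $\cD$ multiplied by a Lipschitz matrix.

By \eqref{crude} and Poincar\'e's inequality, $\|\mathbb F\|\lesssim\|\bv\|\lesssim r\|\nabla\bv\|$. So \eqref{flat} and \eqref{necas} give $\inf_c\|q-c\|\lesssim r^{-1}\|\nabla\bv\|$, which is the first assertion of (a). The second follows from Lemma \ref{lemE}, Proposition \ref{propZ} and $|\Omega(z',1)|\asymp r^{d+1}$. In particular,
\begin{equation}\label{rK}
r\cK\lesssim1 .
\end{equation}

\begin{lemma}\label{lemtan}
On $S_{1/2}$ we have $\|\partial^\beta\nabla\bv\|\lesssim r\cK$ for $|\beta|\le m+1$.
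\end{lemma}

\begin{proof}
The field $\tilde\bv=\bv-t\bv^+/r$ vanishes on both faces. Put $\mathfrak g=\cD\cdot\tilde\bv$. By \eqref{data},
\[
|\partial^\beta\mathfrak g|\lesssim r^2\cK,\qquad|\partial^\beta\nabla(\bv-\tilde\bv)|\lesssim r\cK\qquad(|\beta|\le m+1).
\]
With norms on $S_s$, define
\[
\sU_j(s)=r\cK+\sum_{|\beta|\le j}\|\partial^\beta\nabla\tilde\bv\|,\qquad
\sP_j(s)=\sum_{|\beta|\le j}\|\partial^\beta q\|,\qquad\sE_j=\sU_j+r\sP_j .
\]
These quantities are finite for $j\le m+1$, since $(\bv,q)\in H^{m+2}\times H^{m+1}$ by boundary regularity \cite[Theorem IV.5.1]{Galdi}. Note that $\sP_0(1)\lesssim\cK$. For $s<s'$, let $\eta(y')$ be a cutoff between $S_s$ and $S_{s'}$.

\emph{Step 1: the case $j=0$.} Test \eqref{flat} with $\eta^2\tilde\bv$, and let $Y=\|\eta\nabla\tilde\bv\|$. We have $\|\eta\tilde\bv\|\le rY$ and $\|\tilde\bv\|+\|\mathbb F\|\lesssim r\sU_0(s')$. For fixed $s,s'$ this gives
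\[
Y^2\lesssim r(\sU_0(s')+\cK)Y+r^2\cK^2 ,
\]
and hence $\sU_0(s)\lesssim r\sU_0(s')+r\cK$. Apply this $m+3$ times. Since $\sU_0(1)\lesssim1$ and $\cK\ge r^{m+2}$, we obtain $\sE_0(\frac78)\lesssim r\cK$.

\emph{Step 2: the differentiated system.} Let $1\le|\beta|=j\le m+1$. Then
\begin{equation}\label{diff}
\cD\partial^\beta q=\dv(\mathbb A\nabla\partial^\beta\tilde\bv+\mathbb F_\beta)+{\bf f}_\beta,\qquad\cD\cdot\partial^\beta\tilde\bv=\mathfrak g_\beta,
\end{equation}
where ${\bf f}_\beta=-[\partial^\beta,\cD]q$ and $\mathfrak g_\beta=\partial^\beta\mathfrak g-[\partial^\beta,\cD]\cdot\tilde\bv$. The commutator $[\partial^\beta,\cD]$ is a linear combination of the operators
\[
(\partial^{\beta'}H\,\nabla'-\partial^{\beta'}a\,\partial_t,\ 0)\,\partial^{\beta-\beta'},\qquad0\ne\beta'\le\beta .
\]
For each fixed $t$, use Moser's inequality $\|\bv\otimes\bv\|_{H^j}\lesssim\|\bv\|_{L^\infty}\|\bv\|_{H^j}$ in $y'$, together with \eqref{crude}. Use also Poincar\'e's inequality in $t$. This yields
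\[
\|\mathbb F_\beta\|\lesssim\sU_{j-1},\qquad\|\mathfrak g_\beta\|+\|\partial^\beta\tilde\bv\|\lesssim\min\{r\sU_j,\sU_{j-1}\}.
\]
For $\bphi\in H^1_0$, an integration by parts in $t$ gives
\[
\Big|r^{-1}\int{\bf f}_\beta\cdot\bphi\Big|\lesssim\sP_j\|\bphi\|+r\sP_{j-1}\|\partial_t\bphi\| .
\]

\emph{Step 3: the pressure.} By Step 2 and \eqref{necas}, $\|\nabla\partial^\beta q\|_*\lesssim\sE_{|\beta|}$. This is also true for $\beta=0$. For $|\beta|=j\ge1$ it follows that $\|\partial^\beta q\|_*\lesssim\sE_{j-1}$. The second inequality in \eqref{necas} now gives $\sP_j\lesssim\sU_j+r\sP_j+r^{-1}\sE_{j-1}$. As $r$ is small,
\begin{equation}\label{Pj}
\sP_j\lesssim\sU_j+r^{-1}\sE_{j-1}.
\end{equation}

\emph{Step 4: the velocity.} Test \eqref{diff} with $\eta^2\partial^\beta\tilde\bv$. By Step 2 and \eqref{Pj},
\[
\sU_j(s)^2\lesssim\frac{1}{s'-s}\Big(\sU_j\sE_{j-1}+\sP_j\min\{r\sU_j,\sU_{j-1}\}\Big)(s')\lesssim\frac{\sU_j(s')\,\sE_{j-1}(s')}{s'-s}.
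\]
Thus $\sU_j(s)\le\frac12\sU_j(s')+C(s'-s)^{-1}\sE_{j-1}(s')$ for all $s<s'$. The standard iteration lemma \cite[Chapter V, Lemma 3.1]{Gia} removes the first term on the right. With \eqref{Pj}, we get $\sE_j(s)\lesssim\sE_{j-1}(s')$ for fixed $s<s'$. Induction on $j$ and Step 1 finish the proof.
\end{proof}

\subsection{Pointwise Estimates}\label{s34}
We return to the variables $y$, so that $\partial^\beta$ is now a Cartesian horizontal derivative. The tangential derivatives of Lemma \ref{lemtan} are products $X^\beta$ of the vector fields $X_i=\partial_i+a_i\partial_d$. Since $H^2$ embeds in $L^\infty$ in dimension $n\le2$, that lemma gives
\begin{equation}\label{cell}
\sup_{\text{cells }\mathcal C\subset G_{1/2}}\langle\nabla X^\beta\bv\rangle_{\mathcal C}\lesssim r\cK,\qquad|\beta|\le m-1 .
\end{equation}

\emph{Horizontal derivatives.} We claim that on $G_{1/4}$
\begin{equation}\label{hor}
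|\partial^\beta\bv|_{m+1-|\beta|}+r^2|\nabla\partial^\beta q|_{m-1-|\beta|}\lesssim r^2\cK,\qquad|\beta|\le m-1 .
\end{equation}
We use induction on $|\beta|$, shrinking the layer slightly at each step. The case $\beta=0$ follows from \eqref{cell}, \eqref{data} and the nonlinear version of \eqref{sch}.

Let $|\beta|\ge1$ and $l=m+1-|\beta|$. The operator $X^\beta-\partial^\beta$ is a sum of terms $c\,(r\partial_d)^i\partial^{\beta'}$ with $i\ge1$, $i+|\beta'|\le|\beta|$ and $|c|_l\lesssim1$. By the induction hypothesis, $|(X^\beta-\partial^\beta)\bv|_l\lesssim r^2\cK$. On the faces, $X^\beta\bv$ equals $0$ or $\partial^\beta\bv^+$. Therefore
\[
|\partial^\beta\bv|_{l,\text{faces}}+r\sup_{\mathcal C}\langle\nabla\partial^\beta\bv\rangle_{\mathcal C}\lesssim r^2\cK .
\]
For $\beta'\le\beta$, the induction hypothesis and \eqref{rK} also give
\[
|\partial^{\beta'}\bv|_{l-2}\lesssim r\cK\lesssim1,\qquad|\nabla\partial^{\beta'}\bv|_{l-2}\lesssim\cK .
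\]
Hence $|\partial^\beta\bN|_{l-2}\lesssim\cK$. Applying \eqref{sch} to $(\partial^\beta\bv,\partial^\beta q)$ proves \eqref{hor}.

In particular $|\nabla\bv|\lesssim r\cK$ and $|\nabla^2\bv|\lesssim\cK$. Since $\partial_i\nabla\bv=X_i\nabla\bv-a_i\partial_d\nabla\bv$ and $|a|\lesssim r$, Lemma \ref{lemtan} gives $\langle\nabla'\nabla\bv\rangle\lesssim r\cK$. This is part (c).

\emph{Vertical derivatives.} Put $\kappa=1+\varrho\cK$ and $\vartheta=\cK/\kappa$. Then $\varrho\vartheta\le1$, and $r\cK\lesssim\vartheta$ by \eqref{rK}. We claim that
\begin{equation}\label{ver}
|\partial_d^i\partial^\beta\bv'|\lesssim\vartheta\kappa^{\fl{(i+2)/4}},\qquad
|\partial_d^i\partial^\beta v_d|\lesssim\vartheta\kappa^{\fl{(i+1)/4}}\qquad(i+|\beta|\le m).
\end{equation}
We also claim the same for $i+|\beta|=m+1$, with any exponent equal to $0$ replaced by $1$.

We argue by induction on $i$. The bound for $\bv'$ with $i\le2$ and the bound for $v_d$ with $i=0$ follow from \eqref{hor}. Since $\partial_dv_d=-\dv'\bv'$, the bound for $v_d$ with $i$ vertical derivatives follows from the bound for $\bv'$ with $i-1$.

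Let $i\ge3$. By Leibniz' rule and $\fl a+\fl b\le\fl{a+b}$, the induction hypothesis gives
\begin{equation}\label{Nb}
|\partial_d^l\partial^\beta\bN'|\lesssim\vartheta\kappa^{\fl{(l+4)/4}},\qquad
|\partial_d^l\partial^\beta N_d|\lesssim\vartheta\kappa^{\fl{(l+3)/4}}
\end{equation}
for $l\le i-2$ and $l+|\beta|\le m-1$. Eliminating $q$ from \eqref{veq}, we find
\[
\mu\,\partial_d^3\bv'=-\mu\Delta'\partial_d\bv'+\mu\nabla'(\Delta'v_d-\partial_d\dv'\bv')+\partial_d\bN'-\nabla'N_d .
\]
Apply $\partial_d^{i-3}\partial^\beta$. The linear terms on the right contain at most $i-2$ vertical derivatives, and \eqref{Nb} bounds the others. This proves \eqref{ver}, and with it \eqref{Nb} for all $l+|\beta|\le m-1$.

Finally, \eqref{hor} and $\partial_dq=\mu\Delta v_d-N_d$ give
\begin{equation}\label{verq}
|\partial_d^i\partial^\beta q|\lesssim\vartheta\kappa^{\max\{1,\fl{(i+2)/4}\}}\qquad(1\le i+|\beta|\le m).
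\end{equation}
Since $\vartheta\kappa=\cK$, scaling \eqref{ver} and \eqref{verq} back to $x$ gives part (b). This completes the proof of Proposition \ref{proploc}. \qed

\section{Proofs of the Main Estimates}\label{s4}

\subsection{Test Fields}
Fix an even function $\chi\in C_c^\infty(\{|x'|<R\})$ with $\chi=1$ for $|x'|\le R/4$. For rigid motions $\bpsi$ and $Z$, put
\[
\mathcal R_\ep(\bpsi,Z)=\int\chi\Big(\frac{\mu V_\bpsi\cdot\hat Z}{\delta}-P_\bpsi f_Z\Big)dx',\qquad
A_\bpsi=\frac{|\tau_\bpsi|}r+\lambda_\bpsi+|\zeta_\bpsi| .
\]

\begin{lemma}\label{lemtest}
For each rigid motion $\bpsi$ there are a field $\bz_\bpsi\in\mathcal V_\ep$, equal to $\bpsi$ on $D_1$ and to $0$ on $D_2$, and a matrix field $T_\bpsi$, such that
\begin{equation}\label{ident}
\int_\Omega2\mu\,\be(\bv):\be(\bz_\bpsi)=\mathcal R_\ep(\bpsi,Z)+\int_D\nabla\bw:T_\bpsi\qquad\text{for all }\bv\in\mathcal H_\ep .
\end{equation}
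Here $Z$ and $\bw$ are associated with $\bv$ as in Section \ref{s2}. In $\Omega_{R/4}$ we have $|\bz_\bpsi|+r|T_\bpsi|\lesssim A_\bpsi$. Outside $\Omega_{R/4}$, the fields $\bz_\bpsi$ and $T_\bpsi$ are bounded in $L^3$ and $L^2$, respectively.

If $\tau_\bpsi=0$, then $\bz_\bpsi\to\bz_\bpsi^0$ in $L^3(D)$ and $T_\bpsi\to T_\bpsi^0$ in $L^2(D)$ as $\ep\to0$. The limits are given by the same construction with $\ep=0$. For $\bpsi=\bpsi_{\rm sp}$, the convergence of $\bz_\bpsi$ holds in $H^1(D)$.
\end{lemma}

\begin{proof}
Define
\[
J^\bpsi=-\frac{\delta_0^3}{12\mu}\nabla P_\bpsi-x'\int_0^1g_\bpsi(sx')s^{n-1}ds .
\]
By \eqref{f} and \eqref{P},
\begin{equation}\label{J}
\dv J^\bpsi=-f_\bpsi,\qquad|\nabla^jJ^\bpsi|\lesssim A_\bpsi r^{2-j}\ \ (j\le2),\qquad
\Big|J^\bpsi+\frac{\delta^3}{12\mu}\nabla P_\bpsi\Big|\lesssim A_\bpsi r^3 .
\end{equation}
With $\theta=(x_d-b_-)/\delta$, define in $\Omega_R$
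\[
\bz'=\theta\hat\bpsi+6\theta(1-\theta)\frac{J^\bpsi}\delta,\qquad z_d=-\int_{b_-}^{x_d}\dv'\bz' .
\]
This field is divergence-free and vanishes for $x_d=b_-$. Since $\int\bz'\,dx_d=\frac12\delta\hat\bpsi+J^\bpsi$ and $\dv J^\bpsi=-f_\bpsi$, it equals $\bpsi$ for $x_d=b_+$. From \eqref{J} we get $|\bz|\lesssim A_\bpsi$ and $|\nabla'\bz'|+|\nabla z_d|\lesssim A_\bpsi/r$, and
\begin{equation}\label{shear}
\mu\,\partial_d\bz'=\frac{\mu V_\bpsi}\delta+(\theta-\tfrac12)\,\delta\,\nabla P_\bpsi+O(A_\bpsi/r).
\end{equation}

Extend $\bz$ by $\bpsi$ above the gap and by $0$ below it. Using a cutoff supported in $B_R$ and equal to $1$ on $B_{R/2}$, glue it to a fixed field in $C_c^\infty(D)$ that equals $\bpsi$ near $\overline{D_1^0}\setminus B_{R/2}$ and vanishes near $\overline{D_2^0}\setminus B_{R/2}$. The divergence of the glued field is bounded, has mean zero, and vanishes outside $O_\ep=\Omega\setminus\overline{\Omega_{R/4}}$. We remove it by subtracting a solution in $H^1_0(O_\ep)$ of the divergence equation, and call the result $\bz_\bpsi$.

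The domain $O_\ep$ is the image of the Lipschitz domain $O_0$ under a diffeomorphism that tends to the identity in $C^1$. By a Neumann series, the right inverses of the divergence can therefore be chosen to converge in norm after pulling back. So the correction is bounded and converges in $H^1$.

Let
\[
\Sigma=\frac{\mu\chi V_\bpsi}\delta+(\theta-\tfrac12)\,\delta\,\nabla(\chi P_\bpsi)\quad\text{in }\Omega_R,\qquad\Sigma=0\quad\text{elsewhere}.
\]
Define $T_\bpsi$ by subtracting $\Sigma$ from the entries $\mu\partial_d\bz_\bpsi'$ of $\mu\nabla\bz_\bpsi$. The stated bounds follow from \eqref{shear}. If $\tau_\bpsi=0$, then $\int_{\Omega_s}|T_\bpsi|^2\lesssim s^n$ uniformly in $\ep$. Together with pointwise convergence in the gap, this gives the stated limits. For $\bpsi_{\rm sp}$ we have $\Sigma=0$.

Since $\bz_\bpsi\in H^1_0(D)$ is divergence-free, the left side of \eqref{ident} equals $\mu\int_D\nabla\bw:\nabla\bz_\bpsi$. Moreover $\int(\theta-\frac12)\delta\,\partial_d\bw'\,dx_d=-J_\bw$. Hence, by \eqref{flux},
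\[
\int_{\Omega_R}\Sigma\cdot\partial_d\bw'=\int\Big(\frac{\mu\chi V_\bpsi\cdot\hat Z}\delta-\nabla(\chi P_\bpsi)\cdot J_\bw\Big)dx'=\mathcal R_\ep(\bpsi,Z).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{propZ}}
Lemma \ref{lemE} bounds $W_1$ and $W_2$, and hence $\zeta$. Testing \eqref{weak} with $\bz_\bpsi$ gives
\begin{equation}\label{bal}
\mathcal R_\ep(\bpsi,Z)=-\int_D\nabla\bw:T_\bpsi-\varrho\int_\Omega(\bu\cdot\nabla\bu)\cdot\bz_\bpsi
=O\big(\|T_\bpsi\|_{L^2}+\|\bz_\bpsi\|_{L^3}\big).
\end{equation}
A direct integration gives the first formula below. The second follows from it by an integration by parts, since $\nabla\delta_0^{-1}=-Qx'\delta_0^{-2}$:
\[
\int\frac\chi{\delta_0}\,dx'=\frac{c_d}\gamma+O(1),\qquad
\int\chi\,\frac{x'\otimes x'}{\delta_0^2}\,dx'=\frac{c_d}\gamma\,Q^{-1}+O(1).
\]

Suppose first that $\tau_\bpsi=\zeta_\bpsi=0$ and $\lambda_\bpsi\lesssim1$. Then $P_\bpsi$ is odd, so $\tau$ does not contribute to $\mathcal R_\ep(\bpsi,Z)$. Using \eqref{f} and $\int\chi r^{-1}dx'\lesssim|\log\ep|^{3-d}$, we obtain
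\begin{equation}\label{Rexp}
\mathcal R_\ep(\bpsi,Z)=\frac{\mu c_d}\gamma\big(V_\bpsi\cdot V+12\,\ell_\bpsi\cdot BQ^{-1}\ell\big)+\zeta\,\mathcal R_\ep(\bpsi,\bpsi_{\rm sp})+O\big(\lambda|\log\ep|^{3-d}\big).
\end{equation}
For $d=3$, the integrand of $\mathcal R_\ep(\bpsi,\bpsi_{\rm sp})$ is $O(1/|x'|)$. So this quantity converges to a finite limit $\mathcal R_0(\bpsi,\bpsi_{\rm sp})$. The right side of \eqref{bal} is $O(1)$, and $BQ^{-1}$ is positive definite. If $\lambda\ne0$, choose $(V_\bpsi,\ell_\bpsi)=(V,\ell)/\lambda$. This gives $\lambda\lesssim\gamma$ for small $\ep$.

Next take $\bpsi=\be_d$. Since $\int\chi r^{-2}dx'\lesssim1/\gamma$, we have $\|T_\bpsi\|_{L^2}+\|\bz_\bpsi\|_{L^3}\lesssim\gamma^{-1/2}$ and
\[
\mathcal R_\ep(\be_d,Z)=\frac{6\mu\tau}{\tr Q}\int\frac\chi{\delta_0^2}\,dx'+O\Big(\frac{\lambda+|\zeta|}\gamma\Big).
\]
The last integral is comparable to $\ep^{n/2-2}$. Hence $|\tau|\lesssim\ep|\log\ep|$ if $d=3$, and $|\tau|\lesssim\ep^{5/4}$ if $d=2$. In both cases $|\tau|\lesssim\ep^{3/4}\gamma$. \qed

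\subsection{Proof of Proposition \ref{propP}}
Let $\mathfrak b=\frac12(x_d-b_-)(b_+-x_d)$, so that $\int\mathfrak b\,dx_d=\delta^3/12$. Define the averaged pressure
\[
\overline\Pi=\frac{12}{\delta^3}\int\mathfrak b\,\Pi\,dx_d .
\]
Two integrations by parts give $J_\bw=-\int\mathfrak b\,\partial_d^2\bw'\,dx_d$. Substituting \eqref{weq}, we obtain the exact relation
\begin{equation}\label{rey}
\mu J_\bw=-\frac{\delta^3}{12}\nabla\overline\Pi+\mathcal E,
\end{equation}
where
\[
\mathcal E=\int_{b_-}^{b_+}\Big[(\Pi-\overline\Pi)\nabla'\mathfrak b+\mathfrak b\big(\mu\Delta'\bw'-\varrho(\bu\cdot\nabla\bw+\bw\cdot\nabla W_2)'\big)\Big]dx_d .
\]
We have $|\mathfrak b|\lesssim r^4$ and $|\nabla'\mathfrak b|\lesssim r^3$. Also $|\bu|\lesssim1/r$, by \eqref{crude}. Parts (b) and (c) of Proposition \ref{proploc} therefore give
\begin{equation}\label{err}
\sup_{\Omega(z',1/4)}|\Pi-\overline\Pi|\lesssim r\sK(z'),\qquad\langle\mathcal E\rangle_{z',1/4}\lesssim r^6\sK(z').
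\end{equation}

Put $\Theta=\overline\Pi-P_Z$. By \eqref{flux} and \eqref{J}, the field $J_\bw-J^Z$ is divergence-free. Thus
\[
\dv(\delta^3\nabla\Theta-\mathcal E_1)=0\quad\text{for }|x'|<R,\qquad\mathcal E_1=12\mathcal E-12\mu J^Z-\delta^3\nabla P_Z .
\]
By \eqref{J}, \eqref{err}, Proposition \ref{propZ} and Proposition \ref{proploc}(a), we have $\langle\mathcal E_1\rangle_{z',1/4}\lesssim r^{(9-d)/2}$.

Fix $z'$, let $s=r(z')$, and use the weight $\varpi=(\delta+s^2)^{-2}$. It satisfies
\[
-\dv(\delta^3\nabla\varpi)=2\dv\Big(\frac{\delta^3\,\nabla\delta}{(\delta+s^2)^3}\Big)\ge\frac{2\delta^3\Delta\delta}{(\delta+s^2)^3}\gtrsim\frac{\delta^3}{(\delta+s^2)^3},
\qquad\frac{|\nabla\varpi|^2}\varpi\lesssim\frac1{(\delta+s^2)^3}.
\]
Test the equation for $\Theta$ with $\varpi\Theta$ on $\{|x'|<R\}$, and integrate the term $\frac12\delta^3\nabla\varpi\cdot\nabla\Theta^2$ by parts. All boundary terms are $O(1)$, by \eqref{outer}. Cauchy's inequality gives
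\[
\int\delta^3\varpi|\nabla\Theta|^2+\int\frac{\delta^3\,\Theta^2}{(\delta+s^2)^3}
\lesssim1+\int\frac{\varpi|\mathcal E_1|^2}{\delta^3}
\lesssim1+\int\frac{r^{3-d}\,dx'}{(r^2+s^2)^2}\lesssim s^{-2}.
\]
In the middle step we covered the disk by squares of side comparable to $r$. On each of these squares $\delta$ and $\varpi$ are comparable to constants.

Suppose that $|z'|\le R/2$. On the square around $z'$ we have $\delta\asymp s^2$, so $\langle\Theta\rangle_{z',1}\lesssim s^{-(d+1)/2}$. By \eqref{err} and Proposition \ref{proploc}(a), $\Pi-\overline\Pi$ obeys the same bound. For $|z'|>R/2$ the proposition follows from \eqref{outer}. \qed

\section{Proofs of Theorems \ref{thmasy} and \ref{thmlow}: Asymptotics and Lower Bounds}\label{s5}

In this section constants may depend on $\bvp$ and $\varrho$. Let $\tau_\bpsi=\zeta_\bpsi=0$. For $\bv\in\mathcal H_0$ with relative motion $\zeta_\bv\bpsi_{\rm sp}$, define
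\[
\mathcal G_\bpsi(\bv)=-\zeta_\bv\,\mathcal R_0(\bpsi,\bpsi_{\rm sp})-\int_D\nabla\bw:T_\bpsi^0-\varrho\int_{\Omega^0}(\bv\cdot\nabla\bv)\cdot\bz_\bpsi^0 .
\]
This is a continuous quadratic polynomial on $\mathcal H_0$.

\subsection{Proof of Theorem \ref{thmasy}}
\emph{Step 1: the limit.} We use Lemma \ref{lemE}, Proposition \ref{propZ} and local regularity. Along a subsequence, $\bu\rightharpoonup\bu_*\in\mathcal H_0$, and $(\bu,p)$ converges to a solution $(\bu_*,p_*)$ of the Navier--Stokes equations in $\Omega^0$. Letting $\ep\to0$ in \eqref{Kbound} and Proposition \ref{proploc}(b), we obtain, in the gap,
\begin{equation}\label{limb}
|x'|^{-1}|\nabla\bu_*|+|p_*|\lesssim|x'|^{-(d+1)/2}.
\end{equation}

Every $\bphi\in\mathcal V_0$ can be written as $\zeta_\bphi\bz^0_{\bpsi_{\rm sp}}+\bphi_1+\bphi_0$. Here $\bphi_1\in C_c^\infty(D)$ is divergence-free and equals a single rigid motion near $\overline{D_1^0\cup D_2^0}$, while $\bphi_0\in\mathcal V_0$ vanishes on both particles. For the first two summands, \eqref{weak} passes to the limit by Lemma \ref{lemtest}.

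For the third, test the equations in $\Omega^0$ with $\eta_s\bphi_0$, where the cutoff $\eta_s$ vanishes on $B_s$ and equals $1$ outside $B_{2s}$. Poincar\'e's inequality across the gap gives $\|\bphi_0\nabla\eta_s\|_{L^2}\lesssim s\|\nabla\bphi_0\|_{L^2}$. By \eqref{limb}, $p_*$ is bounded in $L^2(\Omega^0\cap B_{2s}\setminus B_s)$. So the pressure term tends to $0$, and $\eta_s\bphi_0\to\bphi_0$ in $H^1$. Hence $\bu_*$ solves the touching problem.

\emph{Step 2: the torque.} Since $\bu\cdot\nabla\bu\rightharpoonup\bu_*\cdot\nabla\bu_*$ in $L^{3/2}$, relations \eqref{bal} and \eqref{Rexp} give
\begin{equation}\label{limZ}
\frac{\mu c_d}\gamma\big(V_\bpsi\cdot V+12\,\ell_\bpsi\cdot BQ^{-1}\ell\big)\to\mathcal G_\bpsi(\bu_*).
\end{equation}
Now repeat the proof of \eqref{ident} for $\ep=0$ and $\bv=\bu_*$, outside the cylinder $\{|x'|<s,\ |x_d|<s\}$. Apply Green's formula on the fluid part of the same set. By \eqref{limb} and the boundedness of $\bz^0_\bpsi$ near the origin, all boundary terms on the cylinder are $O(s^{n/2})$. Letting $s\to0$ gives
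\[
\mathcal G_\bpsi(\bu_*)=\int_{\partial D_1^0}\bpsi\cdot\sigma[\bu_*,p_*]\nu .
\]
The integrand is $O(|x'|^{-n/2})$, because $\bpsi\cdot\nu=O(|x'|)$. So the integral converges absolutely. Taking $\bpsi=x_j\be_d-x_d\be_j$ in \eqref{limZ}, we obtain
\[
12\mu B\ell/\gamma\to Q\cM/c_d .
\]

\emph{Step 3: the stress.} Set
\[
\hat\delta(y')=1+\tfrac12y'\cdot Qy',\qquad f(y')=-Q\cM\cdot y'/c_d,\qquad\hat P=f/\hat\delta^2 .
\]
By Step 2 and the bound on $\tau$, we have $\ep^{3/2}\gamma^{-1}P_Z(\sqrt\ep\,y')\to\hat P(y')$ uniformly.

Fix $L>0$. In $\Omega_{L\sqrt\ep}$, the function $\ep^{3/2}\gamma^{-1}(\Pi-P_Z)$ is uniformly Lipschitz in the variables $(x'/\sqrt\ep,\,x_d/\ep)$, by \eqref{Kbound} and Proposition \ref{proploc}(b). By Proposition \ref{propP}, its mean square tends to $0$. So it tends to $0$ uniformly there. In $\Omega_R\setminus\Omega_{L\sqrt\ep}$ it is $O(L^{-3})+o(1)$, by \eqref{Kbound}. Finally, $|\nabla\bu|\lesssim\gamma/\ep=o(\gamma\ep^{-3/2})$. This proves \eqref{asy}. \qed

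\subsection{Lower Bounds when $\cM\ne0$}\label{s52}
The upper bounds in Theorem \ref{thmlow} follow from \eqref{Kbound} and Proposition \ref{proploc}(b). We now prove the lower bounds along any subsequence in Theorem \ref{thmasy} for which $\cM\ne0$.

Formula \eqref{asy} gives the lower bounds for $p$ and $\sigma$, and shows that $K(0')\gtrsim\gamma\ep^{-3/2}$. Proposition \ref{proploc}(a) then gives $\|\nabla\bu\|_\infty\gtrsim\gamma/\ep$.

For the higher derivatives put
\[
y=x/\sqrt\ep,\qquad\bv=\sqrt\ep\,\bw,\qquad q=\ep\Pi,\qquad\kappa_\ep=\gamma/\sqrt\ep .
\]
Up to constants, these are the variables of Section \ref{s32} at $z'=0'$, and $\cK\lesssim\kappa_\ep$. A small fixed disk $\mathcal B\subset\{y_d=0\}$ centered at the origin lies in the fluid. We use the following fact. If $F_\ep$ converges in distributions on $\mathcal B$ to a rational function that is not a polynomial, then $\liminf\|\nabla^kF_\ep\|_{L^\infty(\mathcal B)}>0$ for every $k$.

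On $\mathcal B$ we have $q/\kappa_\ep\to\hat P$ and $\bN=O(\gamma)=o(\kappa_\ep)$. By \eqref{veq}, $\mu\Delta\bv'/\kappa_\ep\to\nabla\hat P$ in distributions. Hence $\|\nabla^jq\|_\infty\gtrsim\kappa_\ep$ for $j\ge1$, and $\|\nabla^j\bv\|_\infty\gtrsim\kappa_\ep$ for $j\ge2$. This settles the cases $d=2$, $\varrho=0$ and $j\le5$.

It remains to treat $d=3$, $\varrho>0$ and $j\ge6$. Now $\kappa_\ep\to\infty$, and \eqref{ver} and \eqref{verq} hold with $\vartheta,\kappa$ replaced by $1,\kappa_\ep$. On $\mathcal B$ define
\[
{\bf a}_l^\ep=\frac{\partial_3^{4l+2}\bv'}{(4l+2)!\,\kappa_\ep^{l+1}}\quad(4l+2\le m+1),\qquad
\pi_l^\ep=\frac{\partial_3^{4l+2}q}{(4l+2)!\,\kappa_\ep^{l+1}}\quad(6\le4l+2\le m).
\]
The corresponding normalized Taylor coefficient of $v_3$, of order $4l+3$, is $-\dv{\bf a}_l^\ep/(4l+3)$. Since $\Delta'\bv'=O(1)$, we have ${\bf a}_0^\ep\to{\bf a}_0:=\nabla\hat P/(2\mu)$ in distributions.

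For $l\ge1$, apply $\partial_3^{4l}$ to the horizontal equations in \eqref{veq} and $\partial_3^{4l+1}$ to the vertical one. By \eqref{ver} and \eqref{verq}, every term is $O(\kappa_\ep^l)$ except for two kinds. The first kind consists of the derivatives $\partial_3^{4l+2}\bv'$, $\partial_3^{4l+3}v_3$ and $\partial_3^{4l+2}q$. The second consists of the products in which every factor $\bv'$ carries $2$ (mod $4$) vertical derivatives and every factor $v_3$ carries $3$ (mod $4$).

For $i<l$ the functions ${\bf a}_i^\ep$ are bounded in $C^4(\mathcal B)$, so their convergence in distributions implies convergence in $C^2$. By induction on $l$, we get ${\bf a}_l^\ep\to{\bf a}_l$ and $\pi_l^\ep\to\pi_l$ in distributions. With $b_l=-\dv{\bf a}_l/(4l+3)$, the limits satisfy
\begin{align*}
\mu(4l+2)(4l+1)\,{\bf a}_l&=\varrho\sum_{i+k=l-1}\big({\bf a}_i\cdot\nabla{\bf a}_k+(4k+2)\,b_i\,{\bf a}_k\big),\\
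(4l+2)\,\pi_l&=\mu(4l+3)(4l+2)\,b_l-\varrho\sum_{i+k=l-1}\big({\bf a}_i\cdot\nabla b_k+(4k+3)\,b_ib_k\big).
\end{align*}

These limits are polynomials divided by powers of $\hat\delta$. The highest power arises only when each derivative falls on $\hat\delta$. Write ${\bf n}=\nabla\hat\delta=Qy'$, and let dots denote terms with a lower power of $\hat\delta$ in the denominator. Induction gives
\[
{\bf a}_l=\xi_l\frac{f^{l+1}|{\bf n}|^{2l}\,{\bf n}}{\hat\delta^{4l+3}}+\cdots,\qquad
b_l=\xi_l\frac{f^{l+1}|{\bf n}|^{2l+2}}{\hat\delta^{4l+4}}+\cdots,\qquad
\pi_l=2\mu\xi_l\frac{f^{l+1}|{\bf n}|^{2l+2}}{\hat\delta^{4l+4}}+\cdots,
\]
where
\[
\xi_0=-\frac1\mu,\qquad\mu(4l+2)(4l+1)\,\xi_l=-\varrho\sum_{i+k=l-1}\xi_i\xi_k .
\]
(This is the recursion for the Taylor coefficients of a Jeffery--Hamel profile.) Hence $\xi_l<0$ for every $l$.

The numerators above are nonzero homogeneous polynomials, so the inhomogeneous polynomial $\hat\delta$ does not divide them. Therefore ${\bf a}_l$ and $\pi_l$ are not polynomials. Write $j=4l+2+k$ with $l=k_j$ and $0\le k\le3$. The fact above gives $\|\nabla^j\bv\|_\infty\gtrsim\kappa_\ep^{l+1}$ for $j\le m+1$, and $\|\nabla^jq\|_\infty\gtrsim\kappa_\ep^{l+1}$ for $j\le m$. Scaling back yields the remaining lower bounds.

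\subsection{The Torque Is Generically Nonzero}

\begin{lemma}\label{lemgen}
Let $\mathcal G=\mathcal G_\bpsi$ with $\bpsi=x_1\be_d-x_d\be_1$. Let $X_0$ be the set of $\bvp\in X$ for which the touching problem has a solution with $\mathcal G(\bu)=0$. Then $X_0$ is closed and nowhere dense. For $d=3$ the same holds with $\mathcal G(\bu)=\zeta_\bu$.
\end{lemma}

\begin{proof}
Let $E:X\to\mathcal H_0$ be a bounded linear extension operator, with values supported near $\partial D$. For $\bu=E\bvp+\bv$ with $\bv\in\mathcal V_0$, let $\mathcal S(\bu)\in\mathcal V_0^*$ be the left side of \eqref{weak}. Put
\[
\mathcal N(\bvp,\bv)=(\mathcal S(\bu),\mathcal G(\bu))\in\mathcal V_0^*\times\R,\qquad\mathcal Z=\mathcal N^{-1}(0).
\]
The map $\mathcal N$ is smooth. The convective term is compact, so $D_\bv\mathcal N$ is Fredholm of index $-1$. By the same compactness and Lemma \ref{lemE}, the projection $\mathcal Z\to X$ is proper. Its image $X_0$ is therefore closed.

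\emph{Step 1: $D\mathcal N$ is onto at every point of $\mathcal Z$.} Its range is closed. Suppose that $(\bphi,c)\in\mathcal V_0\times\R$ satisfies
\[
\langle D\mathcal S(\bu)\bv,\bphi\rangle=c\,D\mathcal G(\bu)\bv\qquad\text{for all }\bv\in\mathcal V_0+EX .
\]
Consider first $\mathcal G=\mathcal G_\bpsi$, and put $\bz=\bphi+c\,\bz_\bpsi^0$. Let $\mathcal O=\R^d\setminus\overline{D_1^0\cup D_2^0}$, which is connected. Every divergence-free $\bv\in C_c^\infty(\mathcal O)$ restricts to an element of $\mathcal V_0+EX$. For such $\bv$, identity \eqref{ident} holds at $\ep=0$ with $Z=0$. Hence
\[
\int_{\Omega^0}2\mu\,\be(\bv):\be(\bz)+\varrho\,(\bu\cdot\nabla\bv+\bv\cdot\nabla\bu)\cdot\bz=0 .
\]
Extend $\bz$ by zero outside $D$. The field $\bu$ is $C^2$ up to $\partial D$, so we may extend it to a $C^2$ field on $\mathcal O$. By de Rham's theorem there is a function $q$ with
\[
\mu\Delta\bz-\nabla q=\varrho\Big(\sum_jz_j\nabla u_j-\bu\cdot\nabla\bz\Big),\qquad\dv\bz=0\qquad\text{in }\mathcal O .
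\]
We may take $q=0$ outside $\overline D$. Taking the divergence and using $\dv\bz=0$ shows that $|\Delta q|\le C(|\nabla\bz|+|\bz|)$ locally.

Thus $U=(\bz,q)\in H^2_{\rm loc}(\mathcal O)$ satisfies $|\Delta U|\le C(|\nabla U|+|U|)$ locally and vanishes on an open set. By unique continuation for such inequalities \cite{Ar}, $U=0$ in $\mathcal O$. So the traces of $\bz$ on both particles vanish, which means that $\zeta_\bphi\bpsi_{\rm sp}+c\bpsi=0$. Hence $c=0$, and then $\bphi=0$.

For $\mathcal G=\zeta_\bu$, the same argument with $\bz=\bphi$ gives $\bphi=0$. Choosing $\bv=\bz^0_{\bpsi_{\rm sp}}$ then gives $c=0$.

\emph{Step 2: $X_0$ has empty interior.} Fix $\bvp_0\in X_0$. The fiber of $\mathcal Z$ over $\bvp_0$ is compact, and surjectivity is an open condition. So there is a finite-dimensional space $Y\subset X$ such that the restriction of $D\mathcal N$ to $Y\times\mathcal V_0$ is onto along this fiber. By properness, it is onto at all points of $\mathcal Z$ over a neighborhood $\mathcal U$ of $\bvp_0$ in $\bvp_0+Y$.

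These points form a second countable smooth manifold of dimension $\dim Y-1$. Its projection $X_0\cap\mathcal U$ has measure zero in $\mathcal U$. Hence $\bvp_0$ is not an interior point of $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlow}]
Let $X^*=X\setminus X_0$, with $X_0$ defined by $\mathcal G_\bpsi$ as in Lemma \ref{lemgen}, and let $\bvp\in X^*$. Suppose that one of the lower bounds fails. Then there is a sequence of solutions with $\ep\to0$ along which the ratio of the two sides tends to zero. Pass to a subsequence as in Theorem \ref{thmasy}. Then $\cM_1=\mathcal G_\bpsi(\bu_*)\ne0$, which contradicts Section \ref{s52}.
\end{proof}

\begin{remark}\label{remspin}
Let $d=3$, and suppose that $Q_1-Q_2$ is not a multiple of the identity. Then, for generic data, the lower-order term $\delta^{-3/2}$ in our bound for $\nabla p$ cannot be replaced by the term $\delta^{-1}$ of \cite{DLTZ2}.

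Indeed, suppose that it could, and let $\ep\to0$ in \eqref{rey} and \eqref{err}. The limiting flux would be $O(|x'|^4)$ in the local mean. By \eqref{flux}, its divergence is
\[
\tfrac12\zeta_{\bu_*}\,(x_2,-x_1)\cdot(Q_1-Q_2)x'+O(|x'|^3).
\]
Testing with $\phi(x'/s)$ and letting $s\to0$ forces $\zeta_{\bu_*}=0$. By Lemma \ref{lemgen}, this happens only for a nowhere dense set of data.
\end{remark}

\section{Pointwise Bounds in 2D}\label{s6}

In dimension two the Reynolds equation can be integrated, which reduces the lower-order term in \eqref{Kbound} to a constant. The result extends the Stokes estimates of \cite{DLTZ1} to Navier--Stokes flow. It improves the gradient bound $C\delta^{-1/2}$ of \cite[Theorem 6.1]{LZ}.

\begin{theorem}\label{thm2D}
Let $d=2$. For every $\bvp\in X$ and all sufficiently small $\ep$, problem \eqref{NS} has a solution. In $\Omega_R$, every solution satisfies
\[
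|\nabla\bu|\le C\|\bvp\|\Big(1+\frac{\sqrt\ep}\delta\Big),\qquad
|\nabla^{j+1}\bu|+|\nabla^jp|\le C\|\bvp\|\Big(1+\frac{\sqrt\ep}{\delta^{(j+3)/2}}\Big),\quad0\le j\le m,
\]
with a universal constant $C$.
\end{theorem}

\begin{proof}
By \eqref{Kbound} and Proposition \ref{proploc}(b), $|\nabla\bw|\lesssim\ep^{-1/2}$ on $x_1=0$. Hence $|J_\bw(0)|\lesssim\ep^{3/2}$. By Proposition \ref{propZ}, $|f_Z|\lesssim\sqrt\ep\,r$. So \eqref{flux} gives $|J_\bw|\lesssim\sqrt\ep\,r^2$.

Suppose that $\sK\lesssim\sqrt\ep\,r^{-3}+r^a$ for $|x_1|\le R$. By \eqref{Kbound}, this holds with $a=-3/2$. For $|z'|\le R/2$, relations \eqref{rey} and \eqref{err} give
\[
\langle\partial_1\overline\Pi\rangle_{z',1}\lesssim\sqrt\ep\,r^{-4}+r^a,\qquad
\sup_{\Omega(z',1)}|\Pi-\overline\Pi|\lesssim\sqrt\ep\,r^{-2}+r^{a+1}.
\]
Poincar\'e's inequality in $x_1$ then gives $K(z')\lesssim\sqrt\ep\,r^{-3}+r^{a+1}$. For $|z'|>R/2$ this bound follows from \eqref{outer}. So $a$ may be replaced by $\min\{a+1,m\}$. After finitely many steps,
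\[
\sK\lesssim\sqrt\ep\,r^{-3}+r^m .
\]
In particular $r^2\sK\lesssim1$, and Proposition \ref{proploc}(b) gives the bounds for all derivatives. The bound for $p$ follows by integrating the bound for $\nabla p$ along the gap from $|x_1|=R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{AKKY} H. Ammari, H. Kang, D. W. Kim and S. Yu, Quantitative estimates for stress concentration of the Stokes flow between adjacent circular cylinders, SIAM J. Math. Anal. 55 (2023), 3755--3806.

\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, J. Math. Pures Appl. 36 (1957), 235--249.

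\bibitem{BF} F. Boyer and P. Fabrie, Mathematical Tools for the Study of the Incompressible Navier--Stokes Equations and Related Models, Springer, 2013.

\bibitem{Cox} R. G. Cox, The motion of suspended particles almost in contact, Int. J. Multiphase Flow 1 (1974), 343--371.

\bibitem{DLTZ1} H. Dong, H. Li, H. Teng and P. Zhang, Optimal higher derivative estimates for Stokes equations with closely spaced rigid inclusions, arXiv:2412.09135.

\bibitem{DLTZ2} H. Dong, H. Li, H. Teng and P. Zhang, Higher derivative estimates for Stokes equations with closely spaced rigid inclusions in three dimensions, arXiv:2512.00866.

\bibitem{Galdi} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{Gia} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton University Press, 1983.

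\bibitem{GM} M. Giaquinta and G. Modica, Non linear systems of the type of the stationary Navier--Stokes system, J. Reine Angew. Math. 330 (1982), 173--214.

\bibitem{HK} M. Hillairet and T. Kela\"i, Justification of lubrication approximation: an application to fluid/solid interactions, arXiv:1506.04690.

\bibitem{KLY} H. Kang, H. Lee and K. Yun, Optimal estimates and asymptotics for the stress concentration between closely located stiff inclusions, arXiv:1312.0197.

\bibitem{LX1} H. Li and L. Xu, Estimates for stress concentration between two adjacent rigid inclusions in two-dimensional Stokes flow, preprint, 2022.

\bibitem{LX2} H. Li and L. Xu, Estimates for stress concentration between two adjacent rigid inclusions in Stokes flow, arXiv:2310.09498.

\bibitem{LZ} H. Li and P. Zhang, Stress concentration between two adjacent rigid particles in Navier--Stokes flow, arXiv:2411.16413.

\bibitem{ST} J.-C. Saut and R. Temam, Generic properties of Navier--Stokes equations: genericity with respect to the boundary values, Indiana Univ. Math. J. 29 (1980), 427--446.

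\bibitem{Zhao} Z. Zhao, Stress concentration factors for the Stokes flow with two nearly touching rigid particles, arXiv:2205.10776.

\end{thebibliography}

\end{document}
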